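\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Kardar--Parisi--Zhang Narrowing of the Transparency Windows\\ in an Ensemble of ``3+1''-Level Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a quantized probe light crossing $N$ ``3+1''-level (tripod) atoms driven by two classical control fields. We make neither the low-excitation approximation nor a mean-field approximation. First we show that, in the limit of weak control fields, the transmission spectrum around a transparent carrier is exactly the Fourier transform of a passage-time distribution in a classical exclusion process. Then we obtain the exact group velocities of the two transparency windows for all atom numbers, intensities and control fields. Finally, in the weak-control limit, we determine the width of a window at every probe intensity, up to numerical factors. The accepted law $N^{-1/2}$ holds only below an explicit atom number. Above it the width falls as $N^{-2/3}$, and the delay--bandwidth product grows as $N^{1/3}$ instead of $N^{1/2}$.
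\end{abstract}

\maketitle

\section{Introduction}

Electromagnetically induced transparency (EIT) lets a resonant probe light cross an opaque atomic medium at a very low group velocity \cite{Harris,RMP}. Two scaling laws underlie its use for delaying and storing light. The group delay is proportional to the number $N$ of atoms in the beam, and the width of the transparency window is proportional to $N^{-1/2}$ \cite{Lukin97,FL}. Both follow once the medium is assigned a local susceptibility.

A ``3+1''-level atom has two control fields and can have two windows. Paspalakis and Knight found their weak-probe dispersion \cite{PK}. Li and Sun derived the susceptibility and group velocity of a quantized probe by treating the collective atomic excitations as bosons \cite{LiSun}, which requires large $N$ and low excitation. Stronger probes in tripod media have been studied with classical fields \cite{Mazets,AS,KHR}. Quantum treatments of EIT beyond one photon have linearized the fluctuations about a mean field \cite{BB}, or have solved the two-photon problem for one atom \cite{Roy} and for a chain \cite{IP}. To our knowledge the window has not been determined when the atoms and the photons are both many and their correlations are kept.

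In this work we solve that problem. Let a fraction $p/2$ of an atom's emission go into the probe mode, and let the probe transfer a fraction $\rho$ of the atoms out of the ground state. We find that the first scaling law is exact, and we give the two group velocities at any intensity. The second law fails. For weak control fields we prove that the width crosses over from $N^{-1/2}$ to $N^{-2/3}$ at
\begin{equation}
N_*=\frac{1}{p^{3}\rho^{2}(1-\rho)} . \label{Nstar}
\end{equation}
The low-excitation theory corresponds to $\rho\to0$, where $N_*$ is infinite.

The exponent $2/3$ is that of the Kardar--Parisi--Zhang (KPZ) class \cite{KPZ,BKS}, known in optics from noisy polariton condensates \cite{Fontaine}. Here it appears on top of a pure dark state, through an exact mapping to the Hall--Littlewood PushTASEP \cite{BBW,Ghosal}. The exponent has been proved for the stationary simple exclusion process \cite{BS} and stochastic six-vertex model \cite{Aggarwal,LS}. We need a different limit of the latter model, with constants uniform in $p$ and $\rho$, so we give a full derivation. It adapts the coupling method of Refs.~\cite{BS,LS}, the exponential identity of Refs.~\cite{Rains,EJS} and the geometric bound of Ref.~\cite{DH}.

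\section{The Model}

Each atom has a ground state $|b\rangle$, an excited state $|a\rangle$ and two metastable states $|k\rangle$, $k=1,2$. As in Ref.~\cite{LiSun}, the transition $|k\rangle\leftrightarrow|a\rangle$ is driven by a prescribed classical field with Rabi frequency $\Omega_k>0$ and detuning $\Delta_k$. We neglect the decay of $|1\rangle$ and $|2\rangle$.

The probe couples $|b\rangle$ to $|a\rangle$ and meets the atoms $j=1,\dots,N$ in order, along a length $l$. The population of $|a\rangle$ decays at the rate $2\Gamma$. A part $p\Gamma$ goes into the probe mode. The rest leaves sideways, independently for each atom and with any branching ratios. We take $0<p<1$ and put
\begin{equation}
q=1-p,\qquad \gamma_k=\Omega_k^2/\Gamma,\qquad \tau_k=p/\gamma_k .
\end{equation}
The coupling constant $g$ of Ref.~\cite{LiSun} corresponds to $p\Gamma=g^2l/c$.

Let $\sigma^{(j)}_{\mu\nu}=|\mu\rangle_{jj}\langle\nu|$ and $N_\mu=\sum_j\sigma^{(j)}_{\mu\mu}$, and define
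\begin{equation}
A=\sqrt p\sum_j\sigma_{ba}^{(j)},\qquad
B=\sum_{j,k}\sqrt{\gamma_k}\,\sigma_{ak}^{(j)},\qquad
Y=N_a+p\sum_{i<j}\sigma_{ab}^{(j)}\sigma_{ba}^{(i)} .
\end{equation}
The incident probe is in a coherent state of amplitude $\alpha(t)$, where $|\alpha|^2$ is the photon flux. We use retarded time and the frame rotating at $\omega_{ab}$. The quantized field can then be eliminated by the standard theory of cascaded systems \cite{Gardiner,Carmichael}. With a suitable choice of atomic phases this gives
\begin{align}
\dot\varrho&=-K\varrho-\varrho K^\dagger+\Gamma A\varrho A^\dagger
+\sum_{j}\sum_{\mu=b,1,2}\Gamma'_\mu\sigma_{\mu a}^{(j)}\varrho\,\sigma_{a\mu}^{(j)}, \label{master}\\
K&=\Gamma Y+\sqrt\Gamma\,(X-X^\dagger)-i\sum_k\Delta_kN_k,\qquad X=\alpha A^\dagger-B,
\end{align}
where $\sum_\mu\Gamma'_\mu=(2-p)\Gamma$. The mean output field is $\alpha+\sqrt\Gamma\langle A\rangle$. We shall often use
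\begin{equation}
K+K^\dagger=\Gamma(Y+Y^\dagger)=(2-p)\Gamma N_a+\Gamma A^\dagger A . \label{diss}
\end{equation}

Suppose that $\Delta_1\ne\Delta_2$ and that the probe has a carrier at the center of each window, $\alpha(t)=\sum_k\alpha_ke^{i\Delta_kt}$. Put $x_k=\tau_k|\alpha_k|^2$ and $x=x_1+x_2$. The dark state
\begin{equation}
|D\rangle=\frac{|d\rangle^{\otimes N}}{(1+x)^{N/2}},\qquad
|d\rangle=|b\rangle+\sum_k\sqrt{\tau_k}\,\alpha_ke^{i\Delta_kt}|k\rangle
\end{equation}
obeys $XD=0$ and $\dot D=-KD=K^\dagger D$. It therefore solves Eq.~(\ref{master}), and the carriers are transmitted unchanged. The population outside $|b\rangle$ is $\rho=x/(1+x)$.

To find the dispersion we add a small signal $f(t)$ to $\alpha(t)$. All jump operators annihilate $D$. To first order in $f$, and exactly in the carriers, the change of $\varrho$ is thus $|\psi\rangle\langle D|+\mathrm{h.c.}$, with $\langle D|\psi\rangle=0$ and
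\begin{equation}
\dot\psi=-K\psi-\sqrt\Gamma fA^\dagger D,\qquad
f_{\rm out}=f+\sqrt\Gamma\,\langle D|A\psi\rangle . \label{lin}
\end{equation}
The vector $\psi$ lies in the full $4^N$-dimensional space.

Transients orthogonal to $D$ decay exponentially. Indeed, by Eq.~(\ref{diss}) the norm of a solution with $f=0$ cannot grow, and it is constant only if $N_a\psi=0$ at all times. Such a solution evolves freely and obeys $X\psi=0$. For every atom $j$ this means
\begin{equation}
\sum_ke^{i\Delta_kt}\big(\sqrt p\,\alpha_k\langle b|-\sqrt{\gamma_k}\,\langle k|\big)_j\,\psi(0)=0 ,
\end{equation}
which forces $\psi\propto D$. In the frame of the first carrier $K$ is periodic, so all other Floquet multipliers lie inside the unit circle.

At three-photon resonance, $\Delta_1=\Delta_2$, only the combination $\sum_k\sqrt{\gamma_k}|k\rangle$ is coupled. We take the orthogonal combination to be empty, and it stays empty under Eq.~(\ref{lin}). The above then holds with a single metastable state of rate $\gamma_1+\gamma_2$.

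\section{The Susceptibility of the Probe Light at Finite Intensity}

Take one carrier, with real amplitude $\alpha>0$ and flux $J=\alpha^2$. We treat both cases of Ref.~\cite{LiSun}. If $\Delta_1\ne\Delta_2$, the carrier is at the center of either window, say the first, and $\gamma=\gamma_1$. If $\Delta_1=\Delta_2$, then $\gamma=\gamma_1+\gamma_2$, and $|1\rangle$ denotes the coupled combination. In both cases $x=pJ/\gamma$.

In the frame of the carrier, a sideband $f=e^{-i\omega t}$ leaves as $f_{\rm out}=T(\omega)f$. The susceptibility is defined by
\begin{equation}
T(\omega)=\exp[\,i\omega_{ab}\,\chi(\omega)\,l/2c\,]. \label{chi}
\end{equation}
For $J\to0$, Eq.~(\ref{lin}) contains one excitation and can be solved atom by atom. With $\Delta_p=\Delta_1-\omega$ it gives
\begin{equation}
T=\Big(1-\frac{p\Gamma}{F}\Big)^N,\qquad
F=\Gamma+i\Delta_p+\sum_k\frac{\Omega_k^2}{i(\Delta_p-\Delta_k)} .
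\end{equation}
For $p\ll1$ this is the result $\chi=2ig^2N/(\omega_{ab}F)$ of Ref.~\cite{LiSun}.

For finite $J$ we consider the \emph{weak-control limit}, in which the windows are much narrower than the optical line. We let $\Gamma\to\infty$ at fixed $N,p,\gamma_k,\Delta_k,J,\omega$, so that $\Omega_k/\Gamma\to0$. When there are two windows, we then let $|\Delta_1-\Delta_2|\to\infty$, so that they are resolved. The ratio of probe to control intensity remains arbitrary.

Write $\psi=(\psi_0+\Gamma^{-1/2}\psi_1)e^{-i\omega t}$, where $\psi_0$ has $N_a=0$ and $\psi_1$ has $N_a\ge1$. Equation (\ref{lin}) becomes
\begin{equation}
i[(\Delta_1-\Delta_2)N_2-\omega]\psi_0=(X^\dagger\psi_1)_{N_a=0},\qquad
[Y+O(\Gamma^{-1/2})]\psi_1=-X\psi_0-A^\dagger D .
\end{equation}
By Eq.~(\ref{diss}), $Y$ is invertible for $N_a\ge1$, so $\psi_1$ can be eliminated. With two windows, eliminating the components with $N_2\ge1$ gives corrections of order $|\Delta_1-\Delta_2|^{-1}$. In the limit only $|b\rangle$ and $|1\rangle$ remain, and
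\begin{equation}
-i\omega\psi_0=G(\alpha)\psi_0+G'D,\qquad T=\langle D|\,W(\alpha)\psi_0+W'D\rangle . \label{red}
\end{equation}
Here $G(v)=-X^\dagger Y^{-1}(vA^\dagger-B)$ and $W(v)=v-AY^{-1}(vA^\dagger-B)$, and the prime means $d/dv$. We shall see that $G(\alpha)$ is similar to a Markov generator, so it has no nonzero imaginary eigenvalue. The limiting finite linear system is therefore nonsingular for $\omega\neq0$, which justifies the limit.

To compute $Y^{-1}$, fix which atoms are in $|1\rangle$. A single excitation moves among the other atoms. If $U$ shifts it to the next of them, then $Y=1+pU/(1-U)$, and so
\begin{equation}
Y^{-1}=\frac{1-U}{1-qU}=1-p\sum_{m\ge1}q^{m-1}U^m .
\end{equation}
Let $S_{ij}=\prod_{i<m<j}(1-p\sigma_{bb}^{(m)})$, which is $q$ raised to the number of ground-state atoms between $i$ and $j$. Summing the geometric series, we obtain
\begin{align}
G(v)={}&-\gamma N_1+p\gamma\sum_{i<j}\sigma_{1b}^{(j)}S_{ij}\sigma_{b1}^{(i)}-\alpha v\,(1-S_{0,N+1})\notag\\
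&+\sqrt{p\gamma}\sum_j\big(v\,\sigma_{1b}^{(j)}S_{0j}+\alpha S_{j,N+1}\sigma_{b1}^{(j)}\big),\\
W(v)={}&vS_{0,N+1}+\sqrt{p\gamma}\sum_jS_{j,N+1}\sigma_{b1}^{(j)} .
\end{align}

Call an atom in $|1\rangle$ a particle and an atom in $|b\rangle$ a hole. As in the Rokhsar--Kivelson construction \cite{Henley}, multiply the amplitude of each configuration by its amplitude in $D$, which is proportional to $(\alpha\sqrt{p/\gamma})^{N_1}$. The coefficients of creation and annihilation in $G(v)$ become $p\alpha v$ and $\gamma$. Then $G(v)$ is the generator of the following classical process.

\emph{Particles arrive from the left at the rate $\alpha v$, and each particle inside leaves its site at the rate $\gamma$. A moving particle runs instantly to the right, skips occupied sites, and stops at each hole with probability $p$. If it passes site $N$, it exits.}

Since the particles are identical, skipping is equivalent to pushing, and this is the Hall--Littlewood PushTASEP \cite{BBW,Ghosal} with a Poisson source. The quantity $\alpha\langle D|W(v)\,\cdot\,\rangle$ becomes the mean exit current. The relation $G(\alpha)D=0$ says that, at arrival rate $J$, independent occupation with probability $\rho$ is stationary. Equation (\ref{red}) now says that $T$ is the linear response of the exit current to a modulation of the arrival rate.

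To evaluate this response, give the particles classes $1,2,\dots$ and the holes class $\infty$. When a moving particle meets an occupant of larger class, they exchange roles with probability $p$. In all other cases it moves on. For every $r$, the particles of classes $\le r$ then follow the original process. In particular, adding particles of a larger class does not disturb the others.

Inject one particle of class 2 into the stationary process of class 1, and let $\theta\ge0$ be the time it takes to exit. One added arrival thus produces exactly one added exit, a time $\theta$ later. For Poisson arrivals, the first-order change of an average under a change $\delta J(s)$ is the integral of $\delta J(s)$ times the mean effect of one added arrival at $s$. Therefore
\begin{equation}
\boxed{\,T(\omega)=\E\,e^{i\omega\theta}\,} \label{T}
\end{equation}
for every $N$, $p$ and $J$. Together with Eq.~(\ref{chi}), this is the exact susceptibility in the weak-control limit. The same rule, applied to the stationary particle number, gives
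\begin{equation}
\bar\theta\equiv\E\theta=N\frac{d\rho}{dJ}=\frac{N\rho(1-\rho)}{J}=\frac{pN}{\gamma}(1-\rho)^2 . \label{mean}
\end{equation}

\section{The Group Velocities of the Probe Light}

The group velocities can be found without the weak-control limit and with both carriers present. Let $\Delta_1\neq\Delta_2$. For the input $f=e^{i(\Delta_m-\omega)t}$, let $T_{km}(\omega)$ be the coefficient of $e^{i(\Delta_k-\omega)t}$ in $f_{\rm out}$.

Let $\phi_k$ be the part of $(1+x)^{-N/2}\partial|d\rangle^{\otimes N}/\partial\alpha_k$ orthogonal to $D$. We differentiate the equation of motion of $|d\rangle^{\otimes N}$ at fixed $\alpha_k^*$, and use $N_a\phi_k=0$ in Eq.~(\ref{diss}). This gives
\begin{equation}
\dot\phi_k+\sqrt\Gamma e^{i\Delta_kt}A^\dagger D=-K\phi_k=K^\dagger\phi_k . \label{phi}
\end{equation}
Since $A\phi_k=0$, Eqs.~(\ref{lin}) and (\ref{phi}) imply the conservation law
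\begin{equation}
\frac{d}{dt}\langle\phi_k|\psi\rangle=e^{-i\Delta_kt}(f-f_{\rm out}). \label{cons}
\end{equation}
The difference $\psi-e^{-i\omega t}\phi_m$ is driven only by $i\omega e^{-i\omega t}\phi_m$, which is orthogonal to $D$. By the stability shown in Sec.~II, it is $O(\omega)$ in the steady state. Multiplying Eq.~(\ref{cons}) by $e^{i\omega t}$ and averaging over one beat period, we find $T_{km}=\delta_{km}+i\omega\Theta_{km}+O(\omega^2)$, with the delay matrix
\begin{equation}
\Theta_{km}=\langle\phi_k|\phi_m\rangle
=N\left[\frac{\tau_k\delta_{km}}{1+x}-\frac{\tau_k\tau_m\alpha_k\alpha_m^*}{(1+x)^2}\right].
\end{equation}
Its eigenvalues give the two group velocities
\begin{equation}
v_\pm=\frac{c}{1+c\Theta_\pm/l},\qquad
\Theta_\pm=N\,\frac{\Sigma\pm\sqrt{\Sigma^2-4\tau_1\tau_2(1+x)}}{2(1+x)^2}, \label{vg}
\end{equation}
where $\Sigma=\tau_1(1+x_2)+\tau_2(1+x_1)$.

For $x\to0$ these are the known values $c/(1+g^2N/\Omega_k^2)$ \cite{PK,LiSun}. A carrier in the first window alone divides the delay of that window by $(1+x)^2$, in agreement with Eq.~(\ref{mean}), and divides the delay of the other window by $1+x$. With two carriers, the normal modes mix the windows. In all cases $\Theta$ is $N$ times its one-atom value, so correlations between the atoms leave the group velocities unchanged.

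\section{The Width of the Transparency Window}

We return to Eq.~(\ref{T}), where the width of the window is set by the spread of $\theta$. Below, $\kappa$ and $C$ are positive numerical constants, independent of $N,p,J,\gamma$, which may change from line to line. The sign $\asymp$ means equality up to such constants. We assume an optically thick medium, $pN(1-\rho)\ge8$, and define
\begin{equation}
R=N\rho^2(1-\rho),\qquad w_0=\frac{\sqrt{R/p}}{J}=\frac{\sqrt{pN(1-\rho)^3}}{\gamma},
\end{equation}
\begin{equation}
w=\max\{w_0,\;R^{2/3}/J\}=w_0\max\{1,\,(N/N_*)^{1/6}\} .
\end{equation}
Note that $N/N_*=p^3R$. We shall prove
\begin{equation}
\Prob(|\theta-\bar\theta|\ge sw)\le Ce^{-\kappa s}\quad(s\ge0),\qquad \Var\theta\ge\kappa w^2 . \label{spread}
\end{equation}

\subsection{Two identities}

Write $J_y=Je^y$, and let $\rho(y)$, $R(y)$, $\bar\theta(y)$ refer to this flux. Differentiation gives $d\bar\theta/dy=-2R(y)/J_y$ and $|d\ln R/dy|\le2$. Hence
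\begin{equation}
\frac{\bar\theta-\bar\theta(y)}{y}\asymp\frac RJ\qquad(0<|y|\le2). \label{shift}
\end{equation}
The \emph{$(y,y')$ process} has arrival rate $J_y$ and starts with independent occupation $\rho(y')$. Fix a time $t$. Let $n_{\rm in}$ be the number of arrivals up to $t$, let $n_t$ be the number of particles inside at $t$, and put
\begin{equation}
h=n_{\rm in}-n_t,\qquad \Phi(y)=J_yt-N\ln(1+pJ_y/\gamma).
\end{equation}
Then $\E_{y,y}h=\Phi'(y)$ and $\Phi''(y)=J_y[t-\bar\theta(y)]$. Removing initial particles cannot decrease $h$.

The weight $\exp[(y'-y)n_{\rm in}-(J_{y'}-J_y)t]$ changes the arrival rate from $J_y$ to $J_{y'}$. The process is then stationary and $n_t$ is binomial. This gives the first identity, of the type found in Refs.~\cite{Rains,EJS,LS}:
\begin{equation}
\E_{y,y'}\,e^{(y'-y)h}=e^{\Phi(y')-\Phi(y)} . \label{exp}
\end{equation}
In the stationary $(0,0)$ process, $\Var n_{\rm in}=Jt$ and $\Var n_t=J\bar\theta$. The rule for an added arrival gives $\operatorname{Cov}(n_{\rm in},n_t)=J\int_0^t\Prob(\theta>s)\,ds=J\,\E\min(\theta,t)$. This gives the second identity,
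\begin{equation}
\Var h=J\,\E|\theta-t| . \label{var}
\end{equation}

\subsection{The order of the added particles}

Consider a process with classes $1,2,3,4$, and call the particles of classes $2,3,4$ marked. Number them by consecutive integers from front to back. Those that have exited come first, in order of exit, then those inside from right to left, then those still to arrive.

Condition on the history in which the three marked classes are not distinguished. The order changes only when a moving marked particle meets a marked occupant, and the outcome of such a meeting has no effect on this history. The sequence of classes therefore undergoes a fixed list of moves at adjacent places $(j,j+1)$, with independent randomness. If the class at $j+1$ is the larger, the two entries are swapped. If it is the smaller, they are swapped with probability $q$.

Suppose the initial sequence is $\dots3\,3\,4\,2\,2\dots$, with the single 4 at place 0. A finite sequence may be padded with unused entries. After the moves, let $\lambda$ be the place of the 4, and let $z_m$ be the number of 2's at places $\le m$. We claim that
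\begin{equation}
\Prob(\lambda>m)\le\min(1,q^{m+1}),\qquad \E\,q^{-z_m}\le1+q^{-m}. \label{order}
\end{equation}

The first bound is a two-sided version of the geometric bound of Ref.~\cite{DH}. Consider the distributions on sets $j_0<\dots<j_r$, with $j_i\le i$, that have the weights $p,pq,\dots,pq^{r-1},q^r$. Each of them satisfies the bound, and the initial distribution of $\lambda$ is the one with $r=0$, $j_0=0$. A move at $(j,j+1)$ turns each of them into a mixture of such distributions:
\begin{itemize}
\item If neither place is in the set, nothing changes. If only $j+1$ is, it is replaced by $j$.
\item If only $j=j_i$ is in the set and $j_i<i$, it is replaced by $j+1$ with probability $q$. If instead $j_i=i$, then $i=r$, and $j+1$ is appended to the set.
\item If both are in the set and $j+1<j_r$, nothing changes. If $j+1=j_r$, this last element is deleted with probability $q$.
\end{itemize}
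This proves the first bound.

For the second we use the exponential variable $Q_j=q^{-z_j}$, familiar from duality for exclusion processes \cite{Schutz}. A move at $(j,j+1)$ changes only $Q_j$. Checking the four placements of 2's at these two places shows that its new conditional mean is $Q_{j-1}+q(Q_{j+1}-Q_j)$. The increments $e_j=\E(Q_j-Q_{j-1})$ therefore transform as
\begin{equation}
(e_j,e_{j+1})\to(qe_{j+1},\;e_j+pe_{j+1}).
\end{equation}
This map has nonnegative coefficients and fixes the sequence $pq^{-j}$, which bounds the initial increments. Hence $e_j\le pq^{-j}$ always. Summing over $j\le m$ proves the second bound.

By the Cauchy--Schwarz inequality, Eq.~(\ref{order}) gives, for every integer $m$,
\begin{equation}
\E\big[\mathbf 1_{\lambda>m}\,q^{-z_m/2}\big]\le\sqrt2 . \label{joint}
\end{equation}

\subsection{The upper bound on the spread}

Suppose first that $pR\ge1$, and put $\epsilon=Jw/R$. Then $\epsilon\le1$, $\epsilon^3R\ge1$ and $p\epsilon^2R\ge1$. It is enough to treat $s$ larger than a numerical constant. Let $h_r$ denote the value of $h$ for the particles of classes $\le r$.

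For late exits take $t=\bar\theta+sw$. Let class 1 be the $(-2\epsilon,-\epsilon)$ process. Class 2 consists of extra arrivals that raise the rate to $J$, and class 3 of extra initial particles that raise the occupation to $\rho$. One particle of class 4 is injected at time 0. Its passage time has the distribution of $\theta$.

The number of class-2 exits up to $t$ is $Z=h_2-h_1$. If the places $\le m$ are those that have exited by then, we have $Z=z_m$, and $\theta>t$ means $\lambda>m$. Equation (\ref{joint}) and Markov's inequality give, for any $z\geq0$,
\begin{equation}
\Prob(\theta>t)\le\Prob(\theta>t,Z\ge z)+\Prob(Z<z)\le\sqrt2\,q^{z/2}+e^{\epsilon z/2}\,\E e^{-\epsilon Z/2}. \label{split}
\end{equation}
By Eq.~(\ref{shift}), $\Phi''\ge\kappa s\epsilon R$ on $[-2\epsilon,0]$. The Cauchy--Schwarz inequality and Eq.~(\ref{exp}) then yield
\begin{equation}
\E e^{-\epsilon Z/2}\le\big(\E e^{-\epsilon h_2}\,\E e^{\epsilon h_1}\big)^{1/2}
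=e^{-[\Phi(0)-2\Phi(-\epsilon)+\Phi(-2\epsilon)]/2}\le e^{-\kappa s\epsilon^3R}.
\end{equation}
Choose $z=\kappa s\epsilon^2R$ with this last $\kappa$. Since $q\le e^{-p}$, the right side of Eq.~(\ref{split}) is at most $3e^{-\kappa s/2}$.

For early exits take $t=\bar\theta-sw$, which we may assume nonnegative. Now class 1 is the $(0,0)$ process and the injected particle has class 2. Class 3 consists of extra arrivals that raise the rate to $J_\epsilon$, and class 4 of extra initial particles that raise the occupation to $\rho(2\epsilon)$. The number of class-4 particles still inside at time $t$ is $Z=h_3-h_4$.

Reversing the places and interchanging the names 2 and 4 preserves the rule for the moves and restores the initial sequence of Sec.~V\,B. Hence the right side of Eq.~(\ref{split}) now bounds $\Prob(\theta\le t)$. The injected particle raises each of $h_3$, $h_4$ by 0 or 1, and $\Phi''\le-\kappa s\epsilon R$ on $[0,2\epsilon]$. Thus
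\begin{equation}
\E e^{-\epsilon Z/2}\le\big(\E e^{-\epsilon h_3}\,\E e^{\epsilon h_4}\big)^{1/2}
\le e^{[\epsilon+\Phi(0)-2\Phi(\epsilon)+\Phi(2\epsilon)]/2}\le2e^{-\kappa s\epsilon^3R}, \label{early}
\end{equation}
and we conclude as before.

Now suppose that $pR<1$. Since $pN(1-\rho)\ge8$, there is a flux $\tilde J>J$ with $p\tilde R=1$ and $\tilde\rho\le1/2$. It obeys $\tilde\rho^2\le2/(pN)$. Both $w$ and $\tilde w$ are then of order $\sqrt{pN}/\gamma$, and by Eq.~(\ref{mean}) both mean passage times lie within $Cw$ of $pN/\gamma$.

For early exits, repeat the last argument at the flux $\tilde J$, but let class 1 be stationary at $J$, with classes 3 and 4 filling up to the same totals. This only lowers the initial occupation entering $h_3$, so Eq.~(\ref{early}) still holds.

For late exits, note that the injected particle stops at each site with probability at most $p$, and leaves at a rate of at least $\gamma$. For $0\le\xi\le1/2$ we therefore have
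\begin{equation}
\E e^{\xi\gamma\theta}\le\Big(1+\frac{p\xi}{1-\xi}\Big)^N\le e^{pN(\xi+2\xi^2)} .
\end{equation}
The choice $\xi=(pN)^{-1/2}$ completes the proof of the first part of Eq.~(\ref{spread}).

\subsection{The lower bound on the spread}

One lower bound comes from energy balance in the original quantum problem. For $f=e^{-i\omega t}$ the norm of $\psi$ is constant, so Eqs.~(\ref{diss}) and (\ref{lin}) give
\begin{equation}
(2-p)\Gamma\langle\psi|N_a\psi\rangle=1-\|fD+\sqrt\Gamma A\psi\|^2\le1-|T|^2 .
\end{equation}
The Cauchy--Schwarz inequality gives $|T-1|^2\le\Gamma pN(1-\rho)\langle\psi|N_a\psi\rangle$. We combine the two inequalities, take the weak-control limit, and let $\omega\to0$. The result is
\begin{equation}
\Var\theta\ge\frac{(2-p)\,\bar\theta^2}{pN(1-\rho)}=(2-p)\,w_0^2 .
\end{equation}
This proves the second part of Eq.~(\ref{spread}) when $p^3R$ is below any fixed constant.

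For large $p^3R$, where $w=R^{2/3}/J$, we use a change of measure as in Ref.~\cite{BS}. Let $M$ be a large numerical constant, and put
\begin{equation}
t=\bar\theta,\qquad \epsilon=MR^{-1/3},\qquad u=\bar\theta-\bar\theta(\epsilon)\asymp Mw .
\end{equation}
Since $\bar\theta\ge R/J$, we have $\epsilon\le1$ and $2u\le t$ once $p^3R$ is large enough. In the stationary $(\epsilon,\epsilon)$ process, Eqs.~(\ref{shift}) and (\ref{var}) and the upper bound just proved give
\begin{equation}
\E h-\Phi'(0)=\int_0^\epsilon\Phi''(y)\,dy\ge\kappa M^2R^{1/3},\qquad \Var h\le CMR^{2/3}. \label{gain}
\end{equation}

Now thin the arrivals after time $2u$ back to the rate $J$, regarding the removed ones as class 2. This lowers $h$ by the number $Z$ of class-2 exits up to $t$. To bound $Z$, inject a particle of class 4 at time $2u$. Its passage time $\theta_\epsilon$ is that of the flux $J_\epsilon$. By Eq.~(\ref{order}), $\Prob(\theta_\epsilon>t-2u)\le\E q^Z$. Since $t-2u=\bar\theta(\epsilon)-u$ and $pR^{1/3}\ge1$, we get
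\begin{equation}
(1-e^{-1})\,\Prob(Z\ge R^{1/3})\le\Prob\big(\theta_\epsilon\le\bar\theta(\epsilon)-u\big)\le Ce^{-\kappa M}. \label{lateZ}
\end{equation}
Finally thin the initial occupation back to $\rho$, which does not lower $h$. Fix $M$ large enough. By Eqs.~(\ref{gain}) and (\ref{lateZ}) and Chebyshev's inequality, the event $\mathcal A=\{h\ge\Phi'(0)+R^{1/3}\}$ has probability at least $1/2$ in the resulting process.

This process differs from the $(0,0)$ process only by the rate $J_\epsilon$ on $[0,2u]$. Its likelihood ratio has the second moment $\exp[2u(J_\epsilon-J)^2/J]\le e^{CM^3}$. The Cauchy--Schwarz inequality gives $\Prob_{0,0}(\mathcal A)\ge e^{-CM^3}/4$. Since $\E_{0,0}h=\Phi'(0)$, Eq.~(\ref{var}) yields
\begin{equation}
J\,\E|\theta-\bar\theta|=\Var h\ge\kappa R^{2/3}.
\end{equation}
This completes the proof of Eq.~(\ref{spread}).

\subsection{The window and the delay--bandwidth product}

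If $\theta'$ is an independent copy of $\theta$, then $1-|T|^2=\E[1-\cos\omega(\theta-\theta')]$. Equation (\ref{spread}) gives $\Var\theta\asymp w^2$ and $\E(\theta-\bar\theta)^4\le Cw^4$. Using $\xi^2/2-\xi^4/24\le1-\cos\xi\le\xi^2/2$, we arrive at the main result.

\emph{In the weak-control limit, for all $0<p<1$, $J>0$ and $N$ with $pN(1-\rho)\ge8$,}
\begin{equation}
\boxed{\;1-|T(\omega)|^2\asymp\frac{pN(1-\rho)^3\,\omega^2}{\gamma^2}\,
\max\Big\{1,\Big(\frac{N}{N_*}\Big)^{1/3}\Big\}\qquad\text{for }|\omega|\le\kappa/w.\;} \label{main}
\end{equation}
\emph{The upper bound holds for all $\omega$.}

Define the width $\delta\omega$ as the smallest detuning at which $1-|T|^2$ reaches a fixed, sufficiently small level. Then $\delta\omega\asymp1/w$, that is,
\begin{equation}
\delta\omega\asymp
\begin{cases}
\gamma\,[pN(1-\rho)^3]^{-1/2}, & N\le N_*,\\[2pt]
J\,[N\rho^2(1-\rho)]^{-2/3}, & N\ge N_* ,
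\end{cases}
\qquad
\bar\theta\,\delta\omega\asymp\min\Big\{\sqrt{pN(1-\rho)},\;\Big(\frac Nx\Big)^{1/3}\Big\}.
\end{equation}

Any theory in which each atom sees only the mean field, including the nonlinear Maxwell--Bloch equations, makes $T$ the $N$th power of a one-atom amplitude. It therefore misses the last factor in Eq.~(\ref{main}), which is unbounded. For $N\gg N_*$ at fixed atomic density, the curvature of $\operatorname{Im}\chi$ at the center of the window grows as $l^{1/3}$. The medium then has no length-independent susceptibility. Its delay--bandwidth product is set by the atom number and the probe-to-control intensity ratio $x$, and a stronger coupling $p$ no longer raises its order of magnitude.

The quantity $1-|T|^2$ measures the loss of the coherent sideband, as the susceptibility does. It includes light scattered inelastically within the probe mode as well as light scattered sideways. For $p\ll1$ the crossover number is very large, which is consistent with the success of the usual law in vapor cells. For strongly coupled emitters it is moderate: $p=0.2$ and $\rho=1/2$ give $N_*=10^3$.

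\section{Conclusion}

We have extended the theory of a quantum probe light in a ``3+1''-level ensemble from low excitation to arbitrary probe intensity, keeping all correlations between the atoms. The group velocities of the two windows are given exactly by Eq.~(\ref{vg}). For weak control fields, the transmission around a carrier in either window, or at three-photon resonance, is given exactly by Eq.~(\ref{T}). The width of that window changes from the $N^{-1/2}$ law to the KPZ law $N^{-2/3}$ at the atom number (\ref{Nstar}). The three-photon-resonant case shows that the same is true of an ordinary $\Lambda$ medium.

The width has been obtained up to numerical factors, with the weak-control limit taken at fixed $N$. We expect the limiting line shape to be the Fourier transform of the stationary KPZ scaling function \cite{PS}, but we have not proved this. The width for $\Omega_k\sim\Gamma$, or with both carriers present, also remains open. Ground-state dephasing, backscattering and depletion of the control fields lie outside the model and would have to be assessed for a given experiment.

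\end{document}
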